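# Level-rank duality and the effective edge theory of the 4-dimensional quantum Hall droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effective theory for the fluctuations of the 4-dimensional quantum Hall droplet in the ADHM form of the finite Chern-Simons matrix model, with $N$ particles, $p$ internal states and level $k$. It consists of $k$ species of free fermions with an $SU(k)$ gauge constraint, and its partition function is a $k\times k$ unitary matrix integral. For all $p,k\ge1$ and a droplet with $L\simeq\sqrt{2N/p}$ filled shells, we prove that this integral gives the exact spectrum up to $L+1$ quanta above the ground state. At every fixed temperature it also gives the partition function, with an exponentially small relative error. For closed shells the free energy is that of $kp(L+\frac12)$ chiral fermions, with a logarithmic correction of coefficient $k^2/2$. The proof rests on an exact duality which turns the level of the matrix model into the rank of a gauge theory.

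## 1 Introduction

The $U(1)$ non-commutative Chern-Simons theory governs the fluctuations of the quantum Hall soliton [1] and of the planar quantum Hall fluid [2]. Polychronakos [3] turned it into a finite matrix model whose ground state is a droplet of $N$ particles. For that model and its non-abelian extension, the excitations of a large droplet are understood. Dorey, Tong and Turner [4] showed that the partition function tends to a character of the chiral WZW model.

Less is known about the 4-dimensional quantum Hall effect of Zhang and Hu [5]. At integer filling, Elvang and Polchinski [6] argued that the boundary behaves as a family of one-dimensional fermion systems, and Karabali and Nair [7] derived edge actions. At fractional filling, Agarwal, Karabali and Nair [8] used partons to construct a bulk action.

Chen [9] proposed an $SO(4)$ non-commutative Chern-Simons theory for the fluctuations of the 4-dimensional soliton and gave a finite matrix version of it. He noted that its constraints resemble the equations of non-commutative instantons. Barns-Graham, Dorey, Lohitsiri, Tong and Turner [10] later quantized a matrix model with these ADHM constraints, for any number $p$ of internal states. They found the ground states and wrote the partition function at finite $N$ as a Nekrasov sum and as a Coulomb branch sum. To our knowledge, the counterpart of the large $N$ result [4] has not been found, apart from the free case $p=k=1$. Which theory describes the fluctuations of a large 4-dimensional droplet? We answer this question for every $p$ and $k$.

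The answer is the matrix integral (20). Equation (23) says that it gives the exact low-lying spectrum, and equation (31) says that it is exponentially accurate at every temperature. The degeneracies and the thermodynamics follow in (25), (32) and (33).

Three earlier ideas enter. The first is the splitting of a particle into $k$ fermionic partons [11], which here is derived from the matrix model. The second is the cancellation of poles in Nekrasov's $qq$-characters [12]. The third is the work of Gaiotto and Kim [13], who conjectured integral equations between instanton partition functions with elliptic gamma function kernels. Our duality (18) has a kernel of that type, but it relates two unitary groups of arbitrary ranks.

Section two defines the model. Section three derives one recursion relation in two ways, and section four uses it to prove the duality. Section five obtains the effective theory and the spectrum, and section six treats finite temperature. The last section summarizes the results and their scope.

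## 2 The finite matrix model and the ADHM form of its constraints

In this section we fix the model and collect the known facts used later.

The matrix model of [9] has two $SU(2)$ blocks with the same constraints, equation (55) there. In the notation of that paper, put $W_1=\sqrt{H/2}\,Z^1$, $W_2=\sqrt{H/2}\,\bar Z^2$, $I=\Psi^1$ and $J=\Psi^{2\dagger}$. The constraints of one block become

$$[W_1,W_1^\dagger]+[W_2,W_2^\dagger]+II^\dagger-J^\dagger J=\text{const},\qquad [W_1,W_2]+IJ=0. \tag{1}$$

We allow $I$ to be $N\times p$ and $J$ to be $p\times N$, so that a block of [9] has $p=1$. In [9] the kinetic terms of $W_2$ and $J$ have the opposite sign to those of $W_1$ and $I$. We follow [10] and give all four the same sign, which makes the first equation the Gauss law of $U(N)$. The droplet then lives in flat $\mathbb R^4$, in a harmonic trap.

The physical states at level $k\ge1$ are the polynomials in $W_1,W_2,I,J$, modulo the second equation of (1), which transform as $\det^k$ under $U(N)$. We give $W_1,W_2,I_\alpha,J_\alpha$ the weights $q_1,q_2,x_\alpha,\tau/x_\alpha$, where

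$$q_1=qy,\qquad q_2=q/y,\qquad \tau=q_1q_2=q^2,\qquad M=(1-q_1)(1-q_2).$$

The power of $q$ is the energy, up to the constant $kN$. We write $\operatorname{ord}$ for the lowest power of $q$ in an expansion whose coefficients are rational in the other variables.

Let $\Omega[f]=\exp\sum_{j\ge1}f_j/j$, where $f_j$ is $f$ with every variable raised to the power $j$. Thus $\Omega[w]=(1-w)^{-1}$ for a monomial $w$. A bar inverts all variables, so $\bar M=M/\tau$. Capital letters denote sums of eigenvalues, such as $X=\sum x_\alpha$ and $G=\operatorname{tr}g$. With $dg$ the normalized Haar measure on $U(n)$, put

$$d\mu_n(g)=dg\;\Omega[(1-M)G\bar G].$$

The complex equations in (1) form a regular sequence [14]. Hence the partition function is the Molien-Weyl integral [10]

$$\mathcal Z_N=K_N(X,\tau\bar X),\qquad K_N(A,B)=\int d\mu_N(g)\,(\det g)^{-k}\,\Omega[AG+B\bar G]. \tag{2}$$

We treat $K_N$ as a formal series in the power sums $A_j,B_j$ of two independent sets of variables. In each term, the degree in $A$ exceeds the degree in $B$ by $kN$. We set $K_N=0$ for $N<0$.

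We next recall the evaluation of such integrals by residues. Let $U=u_1+\dots+u_\kappa$, and let $\lambda$ be a $\kappa$-tuple of Young diagrams with $n$ boxes in total. The cell $(a,b)$ of the $i$-th quadrant, $a,b\ge0$, has weight $u_iq_1^aq_2^b$ and lies in the *shell* $a+b$. Let $\phi_\lambda$ be the list of weights of the boxes, and $\Phi_\lambda$ their sum. Define

$$S_\lambda=U-M\Phi_\lambda,\qquad T_\lambda=(U\bar U-S_\lambda\bar S_\lambda)/M .$$

For every symmetric polynomial $F$,

$$\int d\mu_n(\phi)\,\Omega[U\bar\Phi+\tau\bar U\Phi]\,F(\phi)=\sum_{|\lambda|=n}\Omega[\tau T_\lambda]\,F(\phi_\lambda), \tag{3}$$

where the contour is $|u_i|<|\phi_j|<|u_i/q|$. This is Theorem 1 of [15]. It is stated there for $F=\prod_{j,l}(\phi_j-c_l)$, and these products span the symmetric polynomials.

The tangent character $T_\lambda$ is a sum of $2\kappa n$ monomials different from 1, which come in pairs $w,\,1/(\tau w)$ [16, Theorem 2.11]. Each box with arm $\mathsf a$ and leg $\mathsf l$ supplies, among others, the pair $q_1^{-\mathsf a-1}q_2^{\mathsf l}$, $q_1^{\mathsf a}q_2^{-\mathsf l-1}$. Since $\operatorname{ord}(1-w)^{-1}=\max(0,-\operatorname{ord}w)$, we get

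$$\Omega[T_\lambda]=\tau^{\kappa n}\Omega[\tau T_\lambda],\qquad \operatorname{ord}\Omega[\tau T_\lambda]\ge0,\qquad \operatorname{ord}\Omega[T_\lambda]\ge \ell^2/8, \tag{4}$$

where $\ell$ is the highest shell occupied by $\lambda$. To see the last bound, note that some diagram has a first row or column of length $h>\ell/2$, say a row. Its boxes contribute at least $\sum(\mathsf a+1-\mathsf l)=h(h+1)/2-\sum\mathsf l$. The other $\sum\mathsf l$ boxes of that diagram contribute at least 2 each.

For the droplet there are $p(j+1)$ orbitals in shell $j$. We write

$$N=\tfrac p2L(L+1)+m,\quad 0\le m<p(L+1),\qquad E_0=k\Big[NL-p\sum_{j<L}(j+1)(L-j)\Big]. \tag{5}$$

Thus $E_0$ is $k$ times the lowest energy of $N$ free fermions. The grand partition function of these fermions is

$$\zeta(u)=\prod_{\alpha=1}^p\prod_{a,b\ge0}(1+x_\alpha u\,q_1^aq_2^b). \tag{6}$$

Finally we need a rough upper bound. By classical invariant theory, the physical states are spanned by products of $k$ baryons $\det(w_1I_{\alpha_1},\dots,w_NI_{\alpha_N})$ with traces $\operatorname{tr}w$ and mesons $J_\alpha wI_\beta$. Here the $w$ are words in $W_1,W_2$. By (1) and induction on the length, all words can be taken of the form $W_1^aW_2^b$.

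At $x_\alpha=y=1$ and $0<q<1$, the baryons are counted by the coefficient of $u^N$ in $\zeta(u)$. The traces and mesons give a convergent product $C(q)$ which is independent of $N$. Hence for every $\rho>0$,

$$\mathcal Z_N(q)\le C(q)\big(\rho^{-N}\zeta(\rho)\big)^k. \tag{7}$$

At $\rho=q^{-L}$ we have

$$\rho^{-N}\zeta(\rho)=q^{E_0/k}\prod_{j\ge0}(1+q^{|j-L|})^{p(j+1)}\le q^{E_0/k}e^{C_q(L+1)}, \tag{8}$$

with $C_q$ independent of $N$.

## 3 A recursion in the particle number and the instantons of a $U(k)$ gauge theory

In this section we derive a relation between $K_N$ and $K_{N-1}$. We then show that a sum over $U(k)$ instantons obeys the same relation.

For a rational function $f(z)$, let $[f]$ be its expansion at $\infty$ minus its expansion at $0$. A simple pole $c/(1-w/z)$ contributes $c\,\delta(z/w)$ to $[f]$, where $\delta(z)=\sum_{j\in\mathbb Z}z^j$. Laurent polynomials contribute nothing.

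Consider

$$f(z)=\prod_{i=1}^N\frac{(z-q_1g_i)(z-q_2g_i)}{(z-g_i)(z-\tau g_i)},\qquad [f]=\Omega[MG/z]-\Omega[Mz\bar G/\tau].$$

Write $G=g_1+G'$. The pole at $z=g_1$ has $c=\frac{M}{1-\tau}\Omega[MG'/g_1]$, and the pole at $z=\tau g_1$ has $c=-\frac M{1-\tau}\Omega[Mg_1\bar G']$. The measure factorizes as

$$d\mu_N=\frac1N\,\frac{dg_1}{2\pi ig_1}\,\frac{1-\tau}{M}\,\Omega[-Mg_1\bar G'-MG'/g_1]\;d\mu_{N-1}.$$

We insert $[f]$ in (2) and use the delta functions to integrate over one eigenvalue. For all integers $N$ this gives

$$\begin{aligned}&K_N(A+M/z,B)-K_N(A,B+Mz/\tau)\\&\quad=z^{-k}\,\Omega[Az+B/z]\,K_{N-1}(A,B-Mz)\\&\qquad-(\tau/z)^k\,\Omega[Az/\tau+\tau B/z]\,K_{N-1}(A-\tau M/z,B).\end{aligned} \tag{9}$$

Now take $k$ variables $u_i$ and $k$-tuples of diagrams. Put $D=(-1)^k\det u$, $r_{-1}=0$, and

$$r_n(A,B)=\Omega[AB/M]\sum_{|\lambda|=n}\Omega\big[T_\lambda+(B\bar S_\lambda-AS_\lambda)/M\big]. \tag{10}$$

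The character $S_\lambda$ is the sum of the weights of the addable cells, minus $\tau$ times the sum for the removable boxes. So $Y_\lambda(z)=\Omega[-S_\lambda/z]$ has simple poles at $z=\tau\phi_0$ for the removable boxes $\phi_0$. Likewise $\tilde Y_\lambda(z)=\Omega[z\bar S_\lambda/\tau]$ has simple poles at $z=\tau\phi_0$ for the addable cells. Their expansions give

$$[Y_\lambda]=\Omega[-S_\lambda/z]-Dz^{-k}\Omega[-z\bar S_\lambda],\qquad [\tilde Y_\lambda]=D(\tau/z)^k\Omega[\tau S_\lambda/z]-\Omega[z\bar S_\lambda/\tau].$$

Suppose that $\lambda$ is obtained from $\nu$ by adding the box $\phi_0$. At $z=\tau\phi_0$ the coefficients $c$ of $Y_\lambda$ and $\tilde Y_\nu$ are $\Omega[-S_\lambda/(\tau\phi_0)-1]$ and $-\Omega[\phi_0\bar S_\nu-1]$. From the definition of $T$,

$$T_\lambda-S_\lambda/(\tau\phi_0)=T_\nu+\phi_0\bar S_\nu .$$

Hence the poles of $\Omega[T_\lambda]Y_\lambda$ and $\Omega[T_\nu]\tilde Y_\nu$ cancel, as in [12]. Adding the box also multiplies the source factor in (10) by $\Omega[Az/\tau-B/z]$ at $z=\tau\phi_0$. If $t_\lambda$ denotes the term of $\lambda$ in (10), we therefore have

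$$\sum_{|\lambda|=n}t_\lambda[Y_\lambda]=-\Omega[Az/\tau-B/z]\sum_{|\nu|=n-1}t_\nu[\tilde Y_\nu].$$

After multiplication by $\Omega[B/z]$, each of the four terms is an $r_n$ or $r_{n-1}$ with shifted sources:

$$\begin{aligned}&r_n(A+M/z,B)-r_{n-1}(A,B+Mz/\tau)\\&\quad=Dz^{-k}\,\Omega[Az+B/z]\,r_n(A,B-Mz)\\&\qquad-D(\tau/z)^k\,\Omega[Az/\tau+\tau B/z]\,r_{n-1}(A-\tau M/z,B).\end{aligned} \tag{11}$$

These relations determine the dependence on $B$. Fix $b\ge1$, and let $F$ be the part of $K_{N-1}$ of degree $b$ in $B$. For each $b'<b$, select in (9) the terms of degree $b'$ in $B$ which are proportional to $z^{b-b'-k}$.

The first term on the right contributes the degree $b'$ part of $z^{-k}\Omega[B/z]F(A,B-Mz)$. Its other contributions involve parts of $K_{N-1}$ of degree less than $b$. The remaining three terms involve only parts of degree $b'$, $b-k$, and at most $b'$. In each degree in $A$ there are finitely many contributions.

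Multiplication by $\Omega[B/z]$ is triangular in the degree, so these equations give $F(A,B-Mz)-F(A,B)$. The shift is the operator $\exp(-\sum_jM_jz^j\partial/\partial B_j)$. Taking its logarithm gives all $\partial F/\partial B_j$, and hence $F$. We conclude that

$$\text{a solution of (9) is determined by its values at }B=0. \tag{12}$$

The same argument applies to (11). It expresses each coefficient of $r_n$ of positive degree in $B$ as a finite combination of coefficients of $r_n$ and $r_{n-1}$ of lower degree. The combination is independent of $n$, and involves only $D^{-1}$ and Laurent series in $q$ over $\mathbb Q[y^{\pm1}]$. At $B=0$, (3) and (4) give

$$r_n(A,0)=\tau^{kn}\,\Omega[-AU/M]\int d\mu_n(\phi)\,\Omega[U\bar\Phi+\tau\bar U\Phi+A\Phi]. \tag{13}$$

In each degree in $A$, this has order at least $2kn$, and its $q$-expansion has Laurent polynomial coefficients in $y$ and $u$. By induction on $b$, each coefficient of $r_n(A,B)$ has a $q$-expansion with Laurent polynomial coefficients, and its order tends to infinity with $n$.

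We may therefore define

$$R_N(A,B)=\gamma\int_{U(k)}du\;D^{-N}\,\Omega[(1-1/M)U\bar U]\sum_{n\ge0}r_n(A,B), \tag{14}$$

where $\gamma=\prod_{j\ge1}M_j^{-1}$. Summing (11) over $n$ and integrating shows that $R_N$ satisfies (9). By homogeneity in $u$, the degree in $A$ again exceeds the degree in $B$ by $kN$.

## 4 Level-rank duality between the droplet and the $U(k)$ gauge theory

In this section we prove that $K_N=R_N$. By (12) it is enough to do so at $B=0$.

We first compare the two sides at large $N$ for $A=-M\Xi$, where $\Xi=\xi_1+\dots+\xi_k$. Since $(\det g)^{-k}\Omega[-\Xi G]=(-1)^{kN}(\det\xi)^N\Omega[-\bar\Xi\bar G]$, we have

$$K_N(-M\Xi,0)=(-1)^{kN}(\det\xi)^N\int dg\;\Omega[(1-M)G\bar G+(1-M)\Xi G-\bar\Xi\bar G].$$

As $1-M=O(q)$, a given order in $q$ involves only bounded degree in the traces of $g$. In total degree at most $N$, the traces $\operatorname{tr}g^j$ have exactly the moments of independent complex Gaussians of variance $j$ [17]. So, modulo any fixed power of $q$ and for all large $N$,

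$$K_N(-M\Xi,0)=(-1)^{kN}(\det\xi)^N\,\gamma\,\Omega[(1-1/M)\Xi\bar\Xi]. \tag{15}$$

On the other side, (13) gives

$$R_N(-M\Xi,0)=(-1)^{kN}\gamma\int du\,(\det u)^{-N}\,\Omega[\Xi U]\,\Gamma(U),$$

$$\Gamma(U)=\Omega[(1-1/M)U\bar U]\sum_n\tau^{kn}\int d\mu_n\,\Omega[U\bar\Phi+\tau\bar U\Phi-M\Xi\Phi].$$

Modulo a fixed power of $q$, $\Gamma$ is a symmetric Laurent polynomial in $u$. By the Cauchy identity and the orthogonality of characters, the integral over $u$ equals $(\det\xi)^N\Gamma(\bar\Xi)$ for large $N$.

At $U=\bar\Xi$, the $n$-th integrand of $\Gamma$ contains the factor $\Omega[\bar\Xi\bar\Phi-\Xi\Phi]=\pm(\det\xi)^n(\det\phi)^k$. All its other factors have non-negative total degree in $\phi$. The integral therefore vanishes for $n\ge1$, and $R_N(-M\Xi,0)$ also equals (15). With $\Delta_N(A)=K_N(A,0)-R_N(A,0)$, this shows

$$\operatorname{ord}\Delta_N(-M\Xi)\to\infty\qquad(N\to\infty). \tag{16}$$

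Each $\Delta_N$ is a symmetric function whose coefficients are power series in $q$, and $\Delta_N=0$ for $N<0$. Suppose that they do not all vanish. Let $e$ be the smallest order which occurs, and let $\delta_N$ be the coefficient of $q^e$ in $\Delta_N$.

Apply (9) to $K-R$ at $B=0$, and take the coefficient of $z^{-j}$ with $j\ge k$. The second term on the left has no negative powers of $z$. The last term on the right is a function of $z/\tau$, so its coefficient carries a factor $\tau^j$. The first term on the right begins with $z^{-k}\Delta_{N-1}(A)$. Thus

$$\delta_N(A+1/z)=z^{-k}\delta_{N-1}(A)+\text{higher powers of }z. \tag{17}$$

This has two consequences. If $\delta_{N-1}\neq0$ then $\delta_N\ne0$, so $\delta_N\neq0$ for all large $N$. Also $\delta_N$ has degree at most $k$ in each variable, so it is a combination of Schur functions $s_\nu$ with $\nu_1\le k$.

For such $\nu$, the polynomials $s_\nu(-\Xi)=\pm s_{\nu'}(\xi_1,\dots,\xi_k)$ are linearly independent. Hence $\delta_N(-\Xi)\ne0$ for all large $N$. But this is the coefficient of $q^e$ in $\Delta_N(-M\Xi)$, which contradicts (16).

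So all $\Delta_N$ vanish. For every $k\ge1$ and every $N$ we have proved the identity of formal series

$$\boxed{\;K_N(A,B)=\gamma\int_{U(k)}du\;D^{-N}\,\Omega[(1-1/M)U\bar U]\sum_{n\ge0}r_n(A,B).\;} \tag{18}$$

The level has become the rank of the gauge group, and $N$ appears only as a $U(1)$ charge.

## 5 The effective theory for the fluctuations and the low-lying spectrum

In this section we show that a single term of (18) controls the low-lying states.

Multiply (18) by $\Omega[-AB/M]$, take the part of degree $d$ in $B$, and set $A=X$, $B=\tau\bar X$. Call the left side $K^{(d)}$, and call the $n$-instanton term on the right $R^{(n,d)}$. Then

$$\Omega[-\tau X\bar X/M]\,\mathcal Z_N=\sum_{d\ge0}K^{(d)},\qquad K^{(d)}=\sum_{n\ge0}R^{(n,d)}. \tag{19}$$

In $R^{(0,0)}$ we change $u\to-u$ and use $\gamma\,\Omega[1-1/M]=\Omega[-\tau/M]$. Its contribution to $\mathcal Z_N$ is

$$\boxed{\begin{aligned}\mathcal E_N={}&\prod_{a,b\ge1}\det{}_{su(p)}(1-q_1^aq_2^b\operatorname{Ad}x)^{-1}\\&\times\int_{U(k)}du\prod_{\substack{a,b\ge0\\(a,b)\ne(0,0)}}\det{}_{su(k)}(1-q_1^aq_2^b\operatorname{Ad}u)\,\prod_{i=1}^k\frac{\zeta(u_i)}{u_i^N}.\end{aligned}} \tag{20}$$

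The last product describes $k$ species of free fermions, with $N$ of each. The Haar measure and the $su(k)$ determinants are the ghost factors for the holomorphic gauge algebra $sl_k\otimes\mathbb C[z_1,z_2]$. The prefactor is a tower of bosons in the adjoint of $SU(p)$, absent for $p=1$.

We now estimate the other terms, beginning with the degree $d$. Formula (3), with $U=X$ and $\phi=g^{-1}$, gives a sum over $p$-tuples:

$$\Omega[-XB/M]K_N(X,B)=\sum_{|\lambda|=N}\Omega[\tau T_\lambda-\tau\bar X\Phi_\lambda]\,(\det\phi_\lambda)^k\,\Omega[-B(X/M-\Phi_\lambda)].$$

The first factor has non-negative order. The second has order at least $E_0+k\sum(L-j)$, where the sum runs over the empty cells in shells $j<L$. At $B=\tau\bar X$, the third is the product of $1-\tau w/x_\alpha$ over all $\alpha$ and all weights $w$ of empty cells.

A term of degree $d$ therefore uses at least $\lceil d/p\rceil$ different empty cells. Each of them raises the order by at least $2+j+k(L-j)_+\ge L+2$, where $t_+=\max(t,0)$. Hence

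$$\operatorname{ord}K^{(d)}\ge E_0+\lceil d/p\rceil(L+2). \tag{21}$$

For the instantons, we substitute $u_i=q^{-L}v_i$ in (10) and (14). This does not change the integral, which selects a homogeneous component. We bound the factors in turn.

- $D^{-N}$ has order $kNL$.
- $\Omega[-XS_\lambda/M]$ is the product of $1-x_\alpha w$ over $\alpha$ and the empty cells $w$, and a cell in shell $j$ now has order $j-L$. So its order is at least $E_0-kNL+p\sum(L-j)_+$, summed over the boxes of $\lambda$.
- The degree $d$ part of $\Omega[\tau\bar X\bar U/M-\bar X\bar\Phi_\lambda]$ has order at least $-d(\ell-L)_+$.

Together these give

$$\operatorname{ord}R^{(n,d)}\ge E_0+\min_{|\lambda|=n}\Big\{\operatorname{ord}\Omega[T_\lambda]+p\sum_{\text{boxes}}(L-j)_+-d(\ell-L)_+\Big\}. \tag{22}$$

For $d=0$ and $n\ge1$ there is a box in shell 0, and by (4) the bracket is at least $2k+pL\ge L+2$. The terms with $d\geq1$ are bounded by (21). Therefore, for all $p,k\ge1$ and $N\geq0$,

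$$\boxed{\;\mathcal Z_N=\mathcal E_N+O(q^{E_0+L+2}).\;} \tag{23}$$

This holds for arbitrary $y$ and $x_\alpha$. So (20) gives every energy level up to $E_0+L+1$, with its $SU(2)\times U(p)$ quantum numbers. The exponent cannot be raised in general, since for $N=0$, $p=1$, $k=2$ one has $\mathcal Z_0=1$ and $\mathcal E_0=1+q^2+\cdots$.

We now count the states for closed shells, $m=0$, at $x_\alpha=y=1$. Put $\Lambda=p(L+\frac12)$ and $u=q^{1/2-L}v$. With $s$ running over $\frac12,\frac32,\dots$, we have

$$\frac{\zeta(u)}{u^N}=q^{E_0/k}\prod_s(1+vq^s)^{\Lambda+ps}\prod_{s<L}(1+q^s/v)^{\Lambda-ps}. \tag{24}$$

Dropping the restriction $s<L$ changes (20) only at order $q^{E_0+L+2}$. So for $L\ge\epsilon-1$, the number $\mathcal N_\epsilon$ of states of energy $E_0+\epsilon$ is a polynomial in $L$. For example, $\mathcal N_0=1$ and $\mathcal N_1=p^2L(L+1)$.

In the logarithm of the integrand, each power of $\Lambda$ comes with at least $q^{1/2}$. Equality holds only for the term $\Lambda q^{1/2}(\operatorname{tr}v+\operatorname{tr}v^{-1})$. The leading coefficient in $\Lambda$ is therefore $(\epsilon!)^{-2}\int_{U(k)}|\operatorname{tr}v|^{2\epsilon}dv$. This integral is the number $P_k(\epsilon)$ of permutations of $\epsilon$ letters with no increasing subsequence longer than $k$ [18]. Thus

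$$\mathcal N_\epsilon=\frac{P_k(\epsilon)}{(\epsilon!)^2}\,(pL)^{2\epsilon}+O(L^{2\epsilon-1}). \tag{25}$$

For $\epsilon\le k$ we have $P_k(\epsilon)=\epsilon!$, and (25) is the leading count for $p^2L(L+1)$ free bosons. The level first affects this count at $\epsilon=k+1$.

The series can be summed at low temperature. Put $q=t^2/\Lambda^2$. By (7) with $\rho=q^{1/2-L}$ and (24), $q^{-E_0}\mathcal Z_N$ stays bounded as $L\to\infty$, for every $t>0$. Its coefficients are non-negative, so the limit can be taken term by term:

$$\lim_{L\to\infty}q^{-E_0}\mathcal Z_N=\int_{U(k)}dv\;e^{t(\operatorname{tr}v+\operatorname{tr}v^{-1})}. \tag{26}$$

This is the Gross-Witten-Wadia integral [19], with the Chern-Simons level as the matrix size.

## 6 The edge of the droplet at finite temperature

At fixed temperature the typical excitation energy is proportional to $L$, and it can lie far beyond the range of (23). In this section we show that (20) remains accurate. We set $x_\alpha=y=1$ and fix $0<q<1$.

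We first evaluate $\mathcal E_N$. Let $u_*>0$ be the fugacity at which the fermions (6) have mean number $N$, and let $\sigma^2$ be the variance:

$$u\partial_u\log\zeta(u_*)=N,\qquad \sigma^2=(u\partial_u)^2\log\zeta(u_*).$$

At $u=q^{-L}v$ the mean number is $\frac p2L(L+1)+pL\,\eta(v)+O(1)$, locally uniformly in $v$, where

$$\eta(v)=\sum_{i\ge0}\frac{vq^i}{1+vq^i}-\sum_{i\ge1}\frac{q^i}{v+q^i}.$$

This function increases from $-\infty$ to $\infty$. Hence $u_*\asymp q^{-L}$ and $\sigma^2\asymp L$, and each higher cumulant is $O(L)$. The particle number is a sum of independent Bernoulli variables, so

$$|\zeta(u_*e^{i\vartheta})|\le\zeta(u_*)\,e^{-\sigma^2(1-\cos\vartheta)}.$$

We put the eigenvalues in (20) on the circle of radius $u_*$ and rescale their angles by $\sigma$. The Haar measure becomes a squared Vandermonde determinant with Gaussian weight. The corrections of order $1/\sigma$ are odd and integrate to zero. The Gaussian integral gives

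$$\mathcal E_N=\Pi(q)\,\sigma^{-k^2}\Big(\frac{\zeta(u_*)}{u_*^N}\Big)^k\big(1+O(L^{-1})\big), \tag{27}$$

$$\Pi(q)=\frac{1!\,2!\cdots(k-1)!}{(2\pi)^{k/2}}\prod_{j\ge1}(1-q^j)^{(k^2-1)(j+1)-(p^2-1)(j-1)} .$$

The same estimate shows that the integral of $\prod_i|u_i^{-N}\zeta(u_i)|$ over this contour is $O(\mathcal E_N)$. Since $u_*^{-N}\zeta(u_*)\ge q^{E_0/k}$, we also have $\mathcal E_N\ge\text{const}\cdot q^{E_0}L^{-k^2/2}$.

Next we bound a single term $R^{(n,d)}$. By (10), its integrand is that of $R^{(0,0)}$ multiplied by

$$Q_{n,d}=\sum_{|\lambda|=n}\Omega[T_\lambda+X\Phi_\lambda]\,\big\{\Omega[\tau\bar X\bar U/M-\bar X\bar\Phi_\lambda]\big\}_d ,$$

where the braces denote the part of degree $d$ in $\bar X$. This is a rational function independent of $N$. For generic $x_\alpha$ and $y$, its possible poles are at $M_j=0$, at $x_\alpha\phi=1$ for a box $\phi$, and at $w=1$ for a weight $w$ of some $T_\lambda$.

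The weights $w$ which do not contain $q$ give no poles. Such a pole would appear in a coefficient of the expansion in $A$ and $q$, and by section three those coefficients are Laurent polynomials. For fixed $|q|\in(0,1)$ and large $\rho$, the other poles avoid the torus $|x_\alpha|=|y|=1$, $|u_i|=\rho$. On that torus $Q_{n,d}=O(\rho^{-pn-d})$.

The full integrand is holomorphic in the common scale of the $u_i$, because its numerator cancels the poles at $x_\alpha\phi=1$. So any radius may be used. It follows that $R^{(n,d)}$ is holomorphic for $0<|q|<1$, with the formal series as its Laurent expansion. For large $\rho$,

$$|R^{(n,d)}|\le C_{n,d}(|q|)\,\rho^{-pn-d}\int_{|u_i|=\rho}du\,\prod_i|u_i^{-N}\zeta(u_i)|, \tag{28}$$

with a constant independent of $N$. At real $q$ and $\rho=u_*$, every fixed term with $(n,d)\ne(0,0)$ is therefore $O(q^L\mathcal E_N)$.

It remains to control the infinitely many terms together. Fix a positive integer $c$, and put

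$$f_N(q)=q^{-E_0}\Big(\Omega[-\tau X\bar X/M]\,\mathcal Z_N-\sum_{n\le c}\sum_{d\le pc}R^{(n,d)}\Big). \tag{29}$$

Let $L\ge\max(8pc,\,c(c+1))$. By (21), the terms of (19) with $d>pc$ have order at least $E_0+cL$.

For $d\le pc$, the last bound in (4) gives $\operatorname{ord}\Omega[T_\lambda]\ge d(\ell-L)_+$. If also $n>c$, then $\lambda$ has $c+1$ boxes in shells $j\le c$. The bracket in (22) is then at least $p(c+1)(L-c)\ge cL$. Thus $f_N$ is holomorphic in the unit disc and vanishes at the origin to order at least $cL$.

Choose $q'$ with $q<q'<1$. On the circle of radius $q'$, positivity of the coefficients gives $|\mathcal Z_N|\le\mathcal Z_N(q')$. Equations (7), (8) and (28), with $\rho=q'^{-L}$, then bound $|f_N|$ on this circle by $C'e^{kC_{q'}(L+1)}$ for large $L$. The constant $C'$ depends on $c$, but $C_{q'}$ does not. The Schwarz lemma gives

$$|f_N(q)|\le C'\,(q/q')^{cL}\,e^{kC_{q'}(L+1)}. \tag{30}$$

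For $c$ large enough this is $O(q^{2L})$, so $q^{E_0}f_N=O(q^L\mathcal E_N)$. We conclude that, for all fixed $p,k\ge1$ and $0<q<1$,

$$\boxed{\;\mathcal Z_N=\mathcal E_N\big(1+O(q^L)\big)\qquad(N\to\infty).\;} \tag{31}$$

With (27) this gives

$$\mathcal Z_N=\Pi(q)\,\sigma^{-k^2}\Big(\frac{\zeta(u_*)}{u_*^N}\Big)^k\big(1+O(L^{-1})\big). \tag{32}$$

For closed shells the answer is more explicit. The logarithm of (24) has first derivative $O(1)$ with respect to $\log v$ at $v=1$. Its second derivative there is $\chi\Lambda+O(1)$, where $\chi=2\sum_sq^s/(1+q^s)^2$. So the saddle is at $v=1+O(L^{-1})$, and

$$\boxed{\;\mathcal Z_N=q^{E_0}\,\frac{\Pi(q)}{(\chi\Lambda)^{k^2/2}}\Big[\prod_s(1+q^s)^2\Big]^{k\Lambda}\big(1+O(L^{-1})\big).\;} \tag{33}$$

The bracket is the partition function of one complex chiral fermion on a circle. The edge therefore has the thermal free energy of $k\Lambda=kp(L+\frac12)$ such fermions. The $k^2$ generators of $U(k)$ produce the term $-\frac{k^2}2\log L$ in $\log\mathcal Z_N$.

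## 7 Summary and outlook

We have found the effective theory for the fluctuations of the 4-dimensional quantum Hall droplet in the finite matrix model. It is the gauged fermion theory (20), whose gauge group is fixed by the Chern-Simons level and does not grow with $N$. It is exact for the first $L+1$ excited levels, and exponentially accurate at every fixed temperature. This is the 4-dimensional counterpart of the partition function result of [4]. It also extends the picture of [6], in which the boundary is a family of one-dimensional fermions, to the fractional and non-abelian states.

The two dimensionalities differ in one notable way. The edge of an abelian planar droplet is a single chiral boson at every level. In four dimensions the edge free energy is proportional to $k$ at fixed $N$, and $k$ can be read from the degeneracies (25).

Our results concern the spectrum and the partition function in flat $\mathbb R^4$, with the quantization of [10]. We have not imposed the $S^7$ restriction of [9], and we make no claim about the brane construction there. The algebra of edge operators and their correlation functions remain to be determined. The duality (18) holds for arbitrary sources, so it may be a useful starting point for that problem.
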